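\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sinc}{\sigma^{\rm inc}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Multiple partonic interactions with SU(3) colour flux\\
exact at every pair of rapidities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the eikonal model of multiple partonic interactions from leading
colour to SU(3). A Markov chain with unit weights, at most quadratic cost and no
adjustable probabilities assigns a colour multiplet to every rapidity, obeying
Gauss's law in each event. For any colour flow and any number of scatters, we
prove that it gives the exact quantum mechanical joint distribution of the
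multiplets at every pair of rapidities. We derive the resulting correlations and
the growth of the number of strings with the minijet cross section. The results
are analytic; no comparison with data is made.
\end{abstract}

\section{Introduction}

A hard collision at the LHC is typically accompanied by several further partonic
scatters. They build up the underlying event, and each of them stretches colour
fields over much of the available rapidity range. The hadrons that are produced
depend on the number of scatters and also on how their colour charges combine.

In event generators the number of scatters is usually obtained from an eikonal
picture \cite{SvZ,BFS}. B\"ahr, Gieseke and Seymour \cite{BGS} implemented such a
model in \textsf{Herwig++} and showed that two parameters suffice to describe
Tevatron underlying event data. Their scatters are inserted into the colour line
of the beam remnant in random order, and every colour dipole then hadronizes
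separately. This is a large-$N_c$ prescription, and Ref.~\cite{BGS} left other
ways of connecting the colours to future work. For $N_c=3$ it fails quickly as
the number of scatters grows. If five scatters each stretch a triplet and an
antitriplet across the central region, these ten charges form the highest
possible multiplet with a probability of only $216/9^5<0.4\%$.

The usual remedy is colour reconnection. In \textsf{Herwig}, clusters are
rearranged into mesonic or baryonic configurations with tuned probabilities
\cite{GRS,GKP}, and an amplitude-level version has been studied for small systems
\cite{GKPS}. The model of Christiansen and Skands \cite{CS} imitates SU(3) with
nine colour indices. It scales to complete events but is approximate already for
two dipoles, which form an antitriplet with probability $2/9$ instead of $1/3$
\cite{CS,LS}. Another approach is the rope model \cite{BNK,BGLT}, in which the
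multiplet of a bundle of strings is found by a random walk. This is exact for one
bundle at one place. It does not say how the multiplets at different rapidities
are related when some dipoles have ended and others have begun in between.

Two recent papers go further in the use of SU(3) recoupling. Bierlich
\cite{Bierlich} discusses ropes and reconnection together in terms of string
multiplets, and shows for three strings that overlapping pairs are correlated.
Chargeishvili \cite{Char} performs exact soft-gluon evolution in a basis of
multiplet paths, whose size grows exponentially with the number of partons.

In this paper we give an algorithm that generates the colour flux along the whole
event, for any number of dipoles. It keeps the scatters and the two parameters of
Ref.~\cite{BGS}, and replaces the leading-colour treatment of their colour
fields. Our main result is that the flux has the exact SU(3) distribution at
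\emph{all pairs} of rapidities simultaneously. The rope walk is recovered as the
distribution at a single rapidity. To our knowledge, no earlier algorithm of
polynomial cost has this property. Throughout, `exact' refers to the colour state
defined by the generated colour flow, Eq.~(\ref{eq:state}) below.

Several ingredients are known. The recoupling coefficients that we use are
standard \cite{AKPS,GBO}. Markov chains that add and remove boxes of Young
diagrams, and update them by local random moves, are familiar in probability
theory \cite{BO,BP}. What is new is the chain for an arbitrary colour flow and
the proof of its exactness.

The paper is arranged as follows. In Sect.~\ref{sec:details} we recall the
eikonal model, define the flux and describe the algorithm. In
Sect.~\ref{sec:results} we prove the main result, discuss its limits and work out
its consequences for events with many scatters. We conclude in
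Sect.~\ref{sec:conclusions}. Three supporting calculations are given in
Appendices.

\section{Details}
\label{sec:details}

\subsection{Eikonal model}

We take the scatters from Ref.~\cite{BGS}. In an event triggered by a rare hard
process, their total number $n\ge1$ has the distribution
\begin{equation}\label{eq:Pn}
  P_n=\int {\rm d}^2b\;A(b)\,\frac{(A(b)\Sinc)^{n-1}}{(n-1)!}\,e^{-A(b)\Sinc},
  \qquad A(b)=\frac{\mu^2}{96\pi}(\mu b)^3K_3(\mu b).
\end{equation}
Here $\Sinc$ is the inclusive jet cross section above a cutoff $p_T^{\rm min}$,
and $\mu$ is the inverse hadron radius. The Fourier transform of $A$ is
$(1+k^2/\mu^2)^{-4}$, so that
\begin{equation}\label{eq:nmean}
  \av{n}=1+\frac{\Sinc}{\sigma_{\rm eff}},\qquad
  \frac1{\sigma_{\rm eff}}=\int {\rm d}^2b\,A(b)^2=\frac{\mu^2}{28\pi}.
\end{equation}

After showering, parton extraction and the splitting of gluons into $q\bar q$
pairs, the event consists of $M$ colour-connected pairs, which we call dipoles.
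A diquark is counted as an antiquark, and an antidiquark as a quark. Each dipole
is a colour singlet, so the colour state is
\begin{equation}\label{eq:state}
  \ket{\Psi}=\bigotimes_{\rm dipoles}\;\frac1{\sqrt3}\sum_{i=1}^3\ket{i}\otimes\ket{\bar\imath}.
\end{equation}
This colour flow state is also the starting point of Ref.~\cite{GKPS}. We change
no momenta or flavours, so all parton-level cross sections stay as they are.

\subsection{Colour flux}

We number the $2M$ partons in order of rapidity. \emph{Cut} $k$ lies between
partons $k$ and $k+1$. A dipole \emph{opens} at its left end and \emph{closes} at
its right end, and $O_k$ is the set of dipoles open at cut $k$. The
\emph{orientation} of a dipole is $\epsilon=+$ if its left end is a quark, and
$\epsilon=-$ otherwise. We write $V^+=\mathbf 3$ and $V^-=\bar{\mathbf 3}$.

It is convenient to label multiplets by U(3) highest weights, i.e.\ by integers
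$\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3)$. The usual SU(3) labels and the
dimension are
\begin{equation}
  p=\lambda_1-\lambda_2,\qquad q=\lambda_2-\lambda_3,\qquad
  d(\lambda)=\tfrac12(p+1)(q+1)(p+q+2).
\end{equation}
For a given set of partons, $\lambda_1+\lambda_2+\lambda_3$ is the number of
quarks minus the number of antiquarks, so $\lambda$ and $(p,q)$ determine each
other. The product $V_\lambda\otimes V^\epsilon$ contains, once each, those
multiplets $\lambda+\epsilon e_r$ ($r=1,2,3$) whose entries are still ordered.
Here $e_r$ are the unit vectors. We define
\begin{equation}\label{eq:G}
  G_\epsilon(\lambda,\nu)=\frac{d(\nu)}{3\,d(\lambda)}
  \quad\text{if } V_\nu\subset V_\lambda\otimes V^\epsilon ,
\end{equation}
and $G_\epsilon=0$ otherwise. These two stochastic matrices commute, and they are
the steps of the rope walk \cite{BNK,BGLT}. By Schur's lemma, the projector
$P_\nu$ onto $V_\nu\subset V_\lambda\otimes V^\epsilon$ has the partial trace
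\begin{equation}\label{eq:schur}
  \tfrac13\Tr_{V^\epsilon}P_\nu=G_\epsilon(\lambda,\nu)\,\mathbf 1_{V_\lambda}.
\end{equation}

The \emph{flux} $R_k$ through cut $k$ is the multiplet of partons $1,\dots,k$.
Let $\Pi_k(\alpha)$ project onto $R_k=\alpha$. These sets of partons are nested,
so all the projectors commute. For any cuts $k_1<\dots<k_h$ there is therefore a
joint distribution,
\begin{equation}\label{eq:born}
  {\cal P}(\alpha_1,\dots,\alpha_h)=
  \bigl\|\Pi_{k_h}(\alpha_h)\cdots\Pi_{k_1}(\alpha_1)\ket{\Psi}\bigr\|^2 .
\end{equation}
This is the distribution that we want to reproduce.

\subsection{Monte Carlo implementation}
\label{sec:mc}

We sweep through the partons from left to right. Remembering only the current
flux would not be enough: when a short dipole opens and closes inside a rope, the
rope must return to its previous multiplet. We therefore store the list of the
$m$ open dipoles, \emph{in the order in which they opened}, together with a path
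of labels
\begin{equation}
  T=(\lambda^0=0,\lambda^1,\dots,\lambda^m),\qquad
  G_{\epsilon_t}(\lambda^{t-1},\lambda^t)>0 .
\end{equation}
The label $\lambda^t$ represents the multiplet of the $t$ oldest open dipoles.
Starting from the empty list, parton $k$ is processed as follows.
\begin{enumerate}
\item If it opens a dipole of orientation $\epsilon$, append the dipole to the
  list and choose $\lambda^{m+1}$ with probability
  $G_\epsilon(\lambda^m,\lambda^{m+1})$.
\item If it closes the dipole at position $u$, move that dipole to the end of the
  list by swapping positions $t$ and $t+1$ for $t=u,\dots,m-1$. In each swap,
  $\lambda^t$ is replaced by a label $\lambda'$ chosen with probability
  $w(\lambda'|\lambda^{t-1},\lambda^t,\lambda^{t+1})$, using the current labels.
  Then delete the last dipole and the last label.
\item Set $R_k$ equal to the last label of the path.
\end{enumerate}

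The swap probability is a squared recoupling coefficient. In
$V_\kappa\otimes V^{\epsilon}\otimes V^{\epsilon'}$, let $P_\lambda$ project the
first two factors onto $\lambda$, let $P'_{\lambda'}$ project the first and third
onto $\lambda'$, and let $Q_\nu$ project all three onto $\nu$. Then
\begin{equation}\label{eq:w}
  w(\lambda'|\kappa,\lambda,\nu)=\frac{\Tr(P_\lambda P'_{\lambda'}Q_\nu)}{d(\nu)} .
\end{equation}
We evaluate this in Appendix~\ref{app:swap}. With $\ell_r=\kappa_r-r+1$, there
are three cases.
\begin{itemize}
\item Equal orientations, with $\lambda=\kappa+\epsilon e_r$ and
  $\nu=\lambda+\epsilon e_s$. If $r=s$, then $\lambda'=\lambda$. If $r\ne s$, then
  $\lambda'=\lambda$ with probability $(\ell_r-\ell_s)^{-2}$, and
  $\lambda'=\kappa+\epsilon e_s$ otherwise.
\item Opposite orientations and $\nu\ne\kappa$. Then $\lambda'=\kappa+\nu-\lambda$.
\item Opposite orientations and $\nu=\kappa$. One of $\lambda,\lambda'$ has the
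  form $\kappa+e_r$ and the other the form $\kappa-e_s$, and
  \begin{equation}\label{eq:wmixed}
    w=\frac{d(\lambda)\,d(\lambda')}{d(\kappa)^2\,(\ell_r-\ell_s+1)^2}.
  \end{equation}
\end{itemize}
A swap takes a bounded number of arithmetic operations. If at most $m_{\max}$
dipoles are open at once, an event costs $O(M\,m_{\max})$ operations. There are
no vetoes and no weights.

We will need two properties of $w$. For fixed $\kappa$ and $\nu$, the allowed
$\lambda$ and the allowed $\lambda'$ label two orthonormal bases of the
multiplicity space of $\nu$, and $w$ is the squared overlap of basis vectors.
Hence $w$ is doubly stochastic,
\begin{equation}\label{eq:double}
  \sum_{\lambda'}w(\lambda'|\kappa,\lambda,\nu)=\sum_{\lambda}w(\lambda'|\kappa,\lambda,\nu)=1 .
\end{equation}
Next, Eq.~(\ref{eq:schur}) gives
$\Tr(P_\lambda P'_{\lambda'})=d(\lambda)d(\lambda')/d(\kappa)$. Since
$\sum_\nu Q_\nu=1$, this can be written as
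\begin{equation}\label{eq:fresh}
  \sum_\nu G_{\epsilon'}(\lambda,\nu)\,w(\lambda'|\kappa,\lambda,\nu)
  =G_{\epsilon'}(\kappa,\lambda').
\end{equation}
The right-hand side does not depend on $\lambda$. This is the key to the proof
below.

\subsubsection{String formation}

The swaps never change the last label. Steps 1 and 2 therefore both give
\begin{equation}\label{eq:gauss}
  R_k=R_{k-1}+\eta_k e_r\ \text{ for some } r,\qquad R_0=R_{2M}=0,
\end{equation}
where $\eta_k=+$ for a quark and $\eta_k=-$ for an antiquark. This is Gauss's
law, and it holds in every event.

It allows the flux to be turned into strings, in the spirit of the growth rules
of Ref.~\cite{KK}. We carry $p$ triplet lines and $q$ antitriplet lines through
the sweep. A quark has one of three effects:
\begin{center}
\begin{tabular}{c|c|l}
step & new labels & action\\ \hline
$e_1$ & $(p+1,q)$ & starts a triplet line\\
$e_2$ & $(p-1,q+1)$ & joins a triplet line at a junction, giving an antitriplet line\\
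$e_3$ & $(p,q-1)$ & ends an antitriplet line
\end{tabular}
\end{center}
The rules for an antiquark are the conjugate ones. Which of several lines of the
same type is used is a convention; one may take the most recent. The result is a
closed network of strings and junctions, with
\begin{equation}
  S=p+q=\lambda_1-\lambda_3
\end{equation}
strings crossing a cut with flux $\lambda$. No smaller number could carry this
flux, since each factor $V^\pm$ raises $\lambda_1-\lambda_3$ by at most one.

\section{Results}
\label{sec:results}

\subsection{Exactness}

Choose any cuts $k_1<\dots<k_h$. Each dipole crosses a consecutive range of them.
We call two dipoles \emph{interlaced} if their ranges overlap but neither range
contains the other. For $h\le2$ this cannot happen.

\begin{theorem}
For any colour flow, and any choice of cuts for which no two dipoles are
interlaced, the fluxes $R_{k_1},\dots,R_{k_h}$ generated by the algorithm have
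the joint distribution (\ref{eq:born}). In particular, the joint distribution is
exact for every pair of cuts.
\end{theorem}

The algorithm does not know which cuts will be examined, so a single sample is
exact for all these choices at once. For the proof we first write
Eq.~(\ref{eq:born}) as a recursion, then establish two properties of the
algorithm, and finally compare the two by induction.

\paragraph{The quantum recursion.}
Set $k_0=0$ and $\rho_0=1$. We define operators $\rho_j$ on the product of the
spaces $V^\epsilon$ of the dipoles in $O_{k_j}$ by
\begin{equation}\label{eq:recursion}
  \rho_{j+1}=\Pi(\alpha_{j+1})\Bigl[\bigl(\Tr_{\rm closed}\rho_j\bigr)\otimes
  \bigotimes_{\rm new}\tfrac13\mathbf 1\Bigr]\Pi(\alpha_{j+1}).
\end{equation}
Here `closed' means $O_{k_j}\setminus O_{k_{j+1}}$, `new' means
$O_{k_{j+1}}\setminus O_{k_j}$, and $\Pi(\alpha)$ projects the whole product onto
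$\alpha$. We claim that ${\cal P}(\alpha_1,\dots,\alpha_h)=\Tr\rho_h$.

The vector obtained by applying the first $j$ projectors to $\ket\Psi$ is a
singlet. On a singlet, projecting the partons left of a cut onto $\alpha$ is the
same as projecting those to its right onto the conjugate multiplet. Suppose that
the reduced state of this vector to the right of $k_j$ is an operator
$\tilde\rho_j$ on the right ends of the open dipoles, times the untouched
singlets of the dipoles that have yet to open. Now trace out the partons between
$k_j$ and $k_{j+1}$. This removes the right ends of the closed dipoles, and
leaves the right end of each new dipole in the state $\frac13\mathbf 1$. The next
projector acts only on the right ends of the open dipoles, because singlets do
not contribute to a multiplet. The assumed form is thus preserved. The right ends
carry $V^{-\epsilon}$, and complex conjugation turns the recursion for
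$\tilde\rho_j$ into Eq.~(\ref{eq:recursion}). This proves the claim.

\paragraph{Two properties of the algorithm.}
At some point of the sweep, divide the list into a \emph{head}, consisting of the
first $c$ dipoles, and a \emph{tail}. Dipoles that open later join the tail, and
$c$ drops by one whenever a dipole of the head closes.

\emph{(H) The labels of the head evolve as if the tail were absent.}
Opening or closing a dipole in the tail does not touch them. If a dipole of the
head closes, the swaps with $t<c$ involve only labels of the head, and produce
all the labels of the new head. The swaps with $t\ge c$ do not alter these.

Call the tail \emph{fresh} if its labels are successive steps of the walk
(\ref{eq:G}) from the last label of the head. This is meant conditionally on the
labels of the head and on the fluxes recorded up to the time of the division.

\emph{(T) A fresh tail stays fresh.}
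For an opening this is the definition of step~1. For a closing at position $u$,
the swaps with $t<c$ do not look at the tail. Consider the swaps with
$t\ge\max(u,c)$ in turn, and reveal the old label $\lambda^{t+1}$ only when swap
$t$ needs it. Given everything revealed so far, it is distributed as
$G(\lambda^t,\cdot)$, where $\lambda^t$ is the old label. By
Eq.~(\ref{eq:fresh}), the new label at position $t$ is then distributed as
$G(\kappa,\cdot)$, where $\kappa$ is the current label at position $t-1$. The new
tail is therefore again a walk from the end of the new head.

\paragraph{The induction.}
For a path $T$ on $m$ dipoles, let $E_T$ be the product over $t$ of the
projectors of the first $t$ factors onto $\lambda^t$. The $E_T$ are orthogonal
projectors that sum to one, and $\Tr E_T=d(\lambda^m)$. Put
\begin{equation}
  \pi(T)=\prod_{t=1}^m G_{\epsilon_t}(\lambda^{t-1},\lambda^t)=\frac{d(\lambda^m)}{3^m}.
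\end{equation}
At cut $k_j$ we sort the open dipoles into \emph{groups}, according to the first
chosen cut that they cross. The list is ordered by age, so each group is a
consecutive block. Let $f_j(T)$ be the probability that the algorithm has
produced $\alpha_1,\dots,\alpha_j$ and holds the path $T$ at $k_j$. We show that
\begin{equation}\label{eq:match}
  f_j(T)=\pi(T)\,F(T),\qquad \rho_j=3^{-m}\sum_T F(T)\,E_T ,
\end{equation}
with the same function $F$, which depends only on the labels at the ends of the
groups. This gives $\sum_Tf_h(T)=\Tr\rho_h$, which is the theorem. For $j=0$ it
holds with $F=1$.

To pass from $k_j$ to $k_{j+1}$, take the whole list at $k_j$ as the head. The
empty tail is fresh. By (H) and (T), we get the correct distribution at $k_{j+1}$
if we first perform the closings on the old list alone, and then append the new
dipoles by step~1.

If any old dipole closes, let $g$ be the oldest group that loses one. All younger
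groups then disappear completely before $k_{j+1}$, since a survivor would be
interlaced with the dipole lost from $g$. By (H), applied to the head that ends
with $g$, we may simply discard the labels of the younger groups before doing the
closings within $g$. Only four operations remain to be checked.
\begin{enumerate}
\item[(i)] \emph{Discarding the last label.} Summing $f$ over $\lambda^m$ replaces
  $F$ by $\sum_{\lambda^m}G(\lambda^{m-1},\lambda^m)F$. By Eq.~(\ref{eq:schur}),
  tracing out the last factor of $\rho$ makes the same replacement. The new
  function depends only on the group ends of the shortened list.
\item[(ii)] \emph{Closing a dipole at position $u$ of the last group.} The swaps
  change only labels $\lambda^t$ with $u\le t<m$. None of these is a group end,
  so neither $\pi$ nor $F$ depends on them. By Eq.~(\ref{eq:double}), $f$ is
  still $\pi F$ after the swaps. The operator $\rho$ is built from projectors for
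  sets that contain all or none of the factors $u,\dots,m$, so it too keeps its
  form when these factors are reordered. The closing dipole is now last, and (i)
  applies.
\item[(iii)] \emph{Appending a new dipole.} This multiplies $f$ by $G$ and
  replaces $\rho$ by $\rho\otimes\frac13\mathbf 1$. Both leave $F$ unchanged.
\item[(iv)] \emph{Requiring $R_{k_{j+1}}=\alpha_{j+1}$.} For both $f$ and $\rho$,
  this multiplies $F$ by $\delta_{\lambda^m,\alpha_{j+1}}$, and $\lambda^m$ is a
  group end.
\end{enumerate}
Together these operations make up Eq.~(\ref{eq:recursion}). Hence
Eq.~(\ref{eq:match}) holds at $k_{j+1}$, and the proof is complete. \qed

\subsection{Multiplet probabilities and correlations}

For a set $X$ of dipoles, let $G_X$ be the product of their matrices
$G_\epsilon$. Take two cuts with open sets $O$ and $O'$. Evaluating
Eq.~(\ref{eq:recursion}) with the help of Eq.~(\ref{eq:schur}) gives
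\begin{equation}\label{eq:pair}
  {\cal P}(\alpha,\beta)=\sum_\gamma G_{O\cap O'}(0,\gamma)\;
  G_{O\setminus O'}(\gamma,\alpha)\;G_{O'\setminus O}(\gamma,\beta).
\end{equation}
The two fluxes are correlated through the multiplet $\gamma$ of the dipoles that
they share. Summing over $\beta$ leaves the rope walk, $G_O(0,\alpha)$.

The rope tension is commonly taken to be proportional to the Casimir
$C_2=\frac13(p^2+pq+q^2+3p+3q)$ \cite{BGLT}. Acting on $\ket\Psi$, the Casimir at
a cut with $m$ open dipoles equals $\frac43m+2\sum_{D<D'}{\bf T}_D\cdot{\bf T}_{D'}$,
where ${\bf T}_D$ is the colour charge of the left end of dipole $D$. The left
ends are jointly in the maximally mixed state. The pair operators thus have mean
zero, different pairs are uncorrelated, and each has mean square
$8\,(1/6)^2=2/9$. If $c$ dipoles cross both cuts, the algorithm therefore gives
\begin{equation}\label{eq:cov}
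  \av{C_2}=\tfrac43\,m,\qquad {\rm Cov}(C_2,C_2')=\tfrac49\,c\,(c-1)
\end{equation}
for a fixed colour flow. Averaging over events, with any model for the scatters
and showers, we find
\begin{equation}\label{eq:covtot}
  {\rm Cov}(C_2,C_2')=\tfrac{16}9\,{\rm Cov}(m,m')+\tfrac49\,\av{c\,(c-1)} .
\end{equation}
The second term is a long-range correlation caused purely by colour. It is lost
if the rope walk is repeated independently at each cut, a procedure that in
general also violates Eq.~(\ref{eq:gauss}). The table compares the different
treatments for a fixed flow.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & $\mathbf 3\otimes\mathbf 3\to\bar{\mathbf 3}$ &
   $\mathbf 3\otimes\mathbf 3\otimes\mathbf 3\to\mathbf 1$ & ${\rm Cov}(C_2,C_2')$\\ \hline
leading colour \cite{BGS} & $0$ & $0$ & $0$\\
nine colour indices \cite{CS,LS} & $2/9$ & $2/81$ & ---\\
independent walk at each cut & $1/3$ & $1/27$ & $0$\\
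this algorithm, and SU(3) & $1/3$ & $1/27$ & $\frac49c(c-1)$
\end{tabular}
\end{center}

More generally, consider any observable of the form $\sum_k\phi_k(R_k)$, such as
the total string length or the total field energy in a rapidity window. The
theorem shows that its mean, its variance and its covariance with any other such
observable are all exact.

\subsection{Limits of the result}
\label{sec:limits}

The condition on interlacing cannot be dropped. Take four dipoles with
$\epsilon=+$ that all open and then close in the same order, and look at cuts 2,
4 and 6. The outcome $(\mathbf 6,\bar{\mathbf 6},\bar{\mathbf 3})$ is forbidden,
because $\mathbf 6\otimes\bar{\mathbf 3}$ contains no $\bar{\mathbf 6}$. The
algorithm reaches the one relevant path at cut 4 with probability $6/81$. The
label $\lambda^2$ is then swapped twice, changing with probability $3/4$ each
time. The forbidden outcome thus has probability
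$\frac6{81}\cdot2\cdot\frac14\cdot\frac34=\frac1{36}$. In the quantum calculation
the two histories cancel.

Some such restriction is unavoidable. In Appendix~\ref{app:hard} we show that no
classical algorithm of polynomial cost can sample the flux at all cuts together
for general flows, even up to a constant factor in each probability, unless the
polynomial hierarchy of complexity theory collapses. We do not know whether all
triples of cuts can be made exact.

There are also two physical assumptions. First, Eq.~(\ref{eq:state}) is a single
colour flow. It omits interference between flows, and it allows the $q\bar q$
pair from a gluon to be a singlet with probability $1/9$, which Ref.~\cite{CS}
forbids. Second, we combine all dipoles that overlap in rapidity. If only some of
them are close enough in the transverse plane, the algorithm and the theorem
apply unchanged to that subset, but the choice of subset is a model input.

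\subsection{Expectation for many scatters}

We now turn to the number of strings $S$ at a cut crossed by $m$ dipoles. At
leading colour $S=m$. Put $X=3C_2+3=(p+1)^2+(p+1)(q+1)+(q+1)^2$, so that
\begin{equation}
  \tfrac34(S+2)^2\le X\le(S+2)^2 .
\end{equation}
Equation~(\ref{eq:cov}) gives $\av X=4m+3$ and
${\rm Var}\,X=4m(m-1)\le\frac14\av X^2$. We apply Jensen's inequality on one
side, and H\"older's inequality
$\av{\sqrt X}\ge\av X^{3/2}\av{X^2}^{-1/2}$ on the other. For every $m$ and all
orientations this yields
\begin{equation}\label{eq:bounds}
  \sqrt{\frac{16m+12}{5}}\;\le\;\av S+2\;\le\;\sqrt{\frac{16m+12}{3}} .
\end{equation}
Square-root growth is the known behaviour of the rope walk \cite{BNK,JV}. Its
coefficient, derived in Appendix~\ref{app:gauss}, is
\begin{equation}\label{eq:asym}
  \lim_{m\to\infty}\frac{\av S}{\sqrt m}=\frac{27}{4\sqrt{3\pi}}\approx2.20 .
\end{equation}

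To connect this with Eq.~(\ref{eq:Pn}), we adopt the idealization that each
scatter stretches one dipole of each orientation across the central cut, as
gluon exchange does. Then $m=2n$. With $H=G_+G_-$, the distribution of the
central flux is
\begin{equation}
  {\cal P}(\lambda)=\int {\rm d}^2b\;A(b)\,
  \Bigl[H\,e^{A(b)\Sinc(H-1)}\Bigr](0,\lambda).
\end{equation}
The first few fixed values of $n$ follow from Eq.~(\ref{eq:G}):
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$n$ & $S$ at leading colour & probability that $S=2n$ & $\av S$ & upper bound\\ \hline
1 & 2 & $8/9$ & $16/9\approx1.78$ & 1.83\\
2 & 4 & $1/3$ & $232/81\approx2.86$ & 3.03\\
3 & 6 & $64/729$ & $916/243\approx3.77$ & 4.00
\end{tabular}
\end{center}
The upper bound in Eq.~(\ref{eq:bounds}) is concave in $m$. With
Eq.~(\ref{eq:nmean}) it therefore gives, at any energy,
\begin{equation}\label{eq:eikbound}
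  \av S\le\sqrt{\frac{44}{3}+\frac{32}{3}\,\frac{\Sinc}{\sigma_{\rm eff}}}\;-\;2 ,
\end{equation}
whereas leading colour gives $2+2\Sinc/\sigma_{\rm eff}$. For $\av n=10$, for
example, the mean number of strings is below $8.6$ rather than equal to $20$.

At fixed $b$, the ratio $n/\Sinc$ tends to $A(b)$ as $\Sinc\to\infty$.
Equation~(\ref{eq:bounds}) provides a dominating function, so
Eq.~(\ref{eq:asym}) gives
\begin{equation}
  \av S\sim\frac{27}{4}\sqrt{\frac{2\Sinc}{3\pi}}\int {\rm d}^2b\;A(b)^{3/2}.
\end{equation}
The mean Casimir, by contrast, remains linear in $\Sinc$. In the extrapolation to
high energy, the model thus has fewer and more energetic strings than that of
Ref.~\cite{BGS}. If the dipoles also cross a second cut, then $c=2n$, and both
terms of Eq.~(\ref{eq:covtot}) grow as $(\Sinc)^2$. The colour correlation is
then of the same order as the one caused by fluctuations of the impact parameter.

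\section{Conclusions}
\label{sec:conclusions}

We have given a treatment of colour for the eikonal model of multiple
interactions that applies to any number of scatters, has unit weights and
introduces no reconnection probabilities. It satisfies Gauss's law in each event
and produces a complete network of strings and junctions. For the colour flow
supplied by the generator, its flux has the exact SU(3) distribution at every
pair of rapidities. Index models approximate this distribution already for two
dipoles, and the rope walk provides it at one rapidity only.

The algorithm has not been implemented, and we make no claim about the quality of
a fit. That requires a fragmentation model for the network and a new tune of
$p_T^{\rm min}$ and $\mu$. Forward--backward correlations of strangeness would be
a natural place to look for the second term of Eq.~(\ref{eq:covtot}). On the
theoretical side, it would be interesting to include the octet projection of
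gluons without losing exactness, and to replace the rapidity ordering by a tree
that also resolves jets.

\appendix

\section{Swap probabilities}
\label{app:swap}

Let $E_{ab}$ be the generators of U(3), and put
$\Omega_{xy}=\sum_{a,b}E^{(x)}_{ab}E^{(y)}_{ba}$ for two factors $x,y$ of
$V_\kappa\otimes V^\epsilon\otimes V^{\epsilon'}$, numbered $0,1,2$. The quadratic
Casimir of U(3) is $C(\lambda)=\sum_r\lambda_r(\lambda_r+4-2r)$, with
$C(V^\pm)=3$. It follows that $\Omega_{01}$ has the eigenvalue $\ell_r$ on
$\kappa+e_r$ and the eigenvalue $-\ell_s-2$ on $\kappa-e_s$, and likewise for
$\Omega_{02}$. On the multiplicity space of $\nu$,
\begin{equation}\label{eq:omega}
  \Omega_{01}+\Omega_{02}+\Omega_{12}=\tfrac12\bigl[C(\nu)-C(\kappa)-6\bigr].
\end{equation}
If this space is one-dimensional, then $w=1$. This covers equal orientations with
$r=s$, and opposite orientations with $\nu\ne\kappa$.

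For $\epsilon=\epsilon'=+$ and $r\ne s$, the operator $\Omega_{12}$ exchanges
factors 1 and 2, and the right-hand side of Eq.~(\ref{eq:omega}) is
$\ell_r+\ell_s$. Let $\ket r$ be the unit vector with $\lambda=\kappa+e_r$. Then
$\ket{r'}=\Omega_{12}\ket r$ is the one with $\lambda'=\kappa+e_r$. Taking the
matrix element of Eq.~(\ref{eq:omega}) between them gives
\begin{equation}
  2\ell_r\av{r|r'}+1=(\ell_r+\ell_s)\av{r|r'} ,
\end{equation}
so $|\av{r|r'}|^2=(\ell_r-\ell_s)^{-2}$. The only other possible outcome is
$\kappa+e_s$. The case $\epsilon=\epsilon'=-$ follows by conjugation, which
preserves $|\ell_r-\ell_s|$.

For $\epsilon=+$, $\epsilon'=-$ and $\nu=\kappa$, the right-hand side is $-3$.
Also $\Omega_{12}=-3\ket v\langle v|$, where $\ket v$ is the vector in which
factors 1 and 2 form a singlet. Let $\ket r$ have $\lambda=\kappa+e_r$ and let
$\ket{s'}$ have $\lambda'=\kappa-e_s$. Then
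\begin{equation}
  (\ell_r-\ell_s+1)\av{r|s'}=3\av{r|v}\av{v|s'} .
\end{equation}
Either factor of a singlet is maximally mixed, so
$|\av{r|v}|^2=d(\lambda)/3d(\kappa)$ and $|\av{v|s'}|^2=d(\lambda')/3d(\kappa)$.
These do not vanish, so neither does $\ell_r-\ell_s+1$, and
Eq.~(\ref{eq:wmixed}) follows. The opposite order of orientations gives the same
squared overlap.

\section{The limit of large flux}
\label{app:gauss}

The Gaussian limit of the walk is known \cite{JV,Kup02}. We include a short
derivation to fix the constant in Eq.~(\ref{eq:asym}). For a flux $\lambda$, let
$L$ be the traceless part of ${\rm diag}(\lambda_r-r)$. Its largest and smallest
eigenvalues differ by $S+2$. Let $U$ be a Haar-distributed unitary matrix. For
traceless Hermitian $B$ with eigenvalues $\beta_r$, the formula of Harish-Chandra
\cite{HC} reads
\begin{equation}
  \int {\rm d}U\,e^{i\tr(BULU^\dagger)}=J(B)\,\frac{\chi_\lambda(e^{iB})}{d(\lambda)},
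  \qquad J(B)=\prod_{r<s}\frac{\sin\frac12(\beta_r-\beta_s)}{\frac12(\beta_r-\beta_s)} .
\end{equation}
With $m_\pm$ dipoles of orientation $\pm$, the mean of $\chi_\lambda/d(\lambda)$ is
$(\frac13\tr e^{iB})^{m_+}(\frac13\tr e^{-iB})^{m_-}$. Replacing $B$ by
$B/\sqrt m$, we see that the characteristic function of $ULU^\dagger/\sqrt m$
tends to $e^{-\tr B^2/6}$. The limit is $Y/\sqrt3$, where $Y$ is a traceless
Hermitian matrix with eight independent standard Gaussian components. The means
also converge, since $\av{(S+2)^2}/m$ is bounded.

In polar coordinates on the plane of ordered eigenvalues of $Y$, we have
$y_1-y_3=\sqrt2\,\varrho\cos\vartheta$ with $|\vartheta|\le\pi/6$. The density is
proportional to $\varrho^7e^{-\varrho^2/2}\cos^23\vartheta\,{\rm d}\varrho\,{\rm d}\vartheta$.
Then $\av\varrho=35\sqrt{2\pi}/32$ and $\av{\cos\vartheta}=108/(35\pi)$. Hence
$\av{y_1-y_3}=27/(4\sqrt\pi)$, and dividing by $\sqrt3$ gives
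Eq.~(\ref{eq:asym}).

\section{Sampling all cuts together}
\label{app:hard}

Suppose that a randomized algorithm runs in time polynomial in $M$ and, for every
flow, outputs each sequence $(R_1,\dots,R_{2M})$ with the probability
(\ref{eq:born}) up to a fixed constant factor. We show that the polynomial
hierarchy then collapses. The pattern of the argument is standard \cite{AA}.

For a graph $\Gamma$ with vertex set ${\cal V}$ and edge set ${\cal E}$, the Potts
partition function with nine states and edge weight $y=-2$ is
\begin{equation}
  Z(\Gamma)=\sum_{{\cal A}\subseteq{\cal E}}9^{\,k({\cal A})}(-3)^{|{\cal A}|},
\end{equation}
where $k({\cal A})$ counts the components of $({\cal V},{\cal A})$. Approximating
$|Z(\Gamma)|$ for planar multigraphs within any fixed factor is \#P-hard
\cite{Kup15}. This is a case of Theorem~2 of Ref.~\cite{GGH}, which covers every
integer number of states $Q\ge3$ and every real algebraic $y\in(1-Q,0)$, except
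$(Q,y)=(4,-1)$.

Take a plane graph $\Gamma$ without isolated vertices, which would only
contribute factors of 9. Orient the lines of its medial graph anticlockwise
around the vertices of $\Gamma$. At the midpoint of each edge, two lines leave
and two arrive. To each edge we assign four consecutive partons
$q\,q\,\bar q\,\bar q$, with the quarks on the leaving lines and the antiquarks on
the arriving ones. The $2|{\cal E}|$ medial lines are the dipoles.

Consider the outcome in which the flux runs through
$\mathbf 3,\bar{\mathbf 3},\mathbf 3,\mathbf 1$ in every block. Its projector has
rank one. It projects onto the product over all blocks of
$(\delta^i_k\delta^j_l-\delta^i_l\delta^j_k)/\sqrt{12}$. The two terms are the two
ways of joining the medial lines. Up to an overall sign, we can take the first to
mean that the edge is not in ${\cal A}$ and the second to mean that it is. As in
Ref.~\cite{BKW}, Euler's formula shows that the lines then form
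$2k({\cal A})+|{\cal A}|-|{\cal V}|$ closed loops, each giving a factor 3.
Including the normalization of Eq.~(\ref{eq:state}), the probability of this
outcome is
\begin{equation}
  {\cal P}=\frac{Z(\Gamma)^2}{108^{|{\cal E}|}\;9^{|{\cal V}|}} .
\end{equation}
As a check, a single edge has $Z=54$ and ${\cal P}=1/3$, which is the probability
for two triplets to form an antitriplet.

By Stockmeyer's theorem \cite{St}, the probability of a given output of a
polynomial-time randomized algorithm can be estimated within a factor 2 in
randomized polynomial time with an NP oracle. Our assumption would then give
$|Z(\Gamma)|$ within a constant factor, so that
${\rm P}^{\#{\rm P}}\subseteq{\rm BPP}^{\rm NP}$. By Toda's theorem \cite{Toda},
${\rm P}^{\#{\rm P}}$ contains the polynomial hierarchy, which would therefore
collapse to its third level.

\end{document}
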